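\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathscr{J}_\eps}
\newcommand{\F}{\mathscr{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\ph}{\phi^\eps_E}
\newcommand{\lap}{(-\Delta)^{s/2}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{$\Gamma$-convergence of nonlocal perimeters of order $s\in[1,2]$\\
with Robin conditions in Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the attractive interaction energy of a subset of a bounded Lipschitz domain, when the
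potential solves a screened equation of order $s$ with Robin conditions. Mellet and Wu found its
$\Gamma$-limit for $s\in(0,1)$ and, under regularity assumptions, for $s=2$. We find it in the
remaining range $s\in[1,2)$, in every dimension and for variable Robin coefficients. The limit is a
capillarity functional. Its boundary density is explicit for $s=1$ and is given by a variational
problem on the half-line for $s\in(1,2)$. In the latter case the density jumps at the Neumann
condition, depends on the rate at which the Robin coefficient vanishes at the boundary, and reaches
the surface tension only at the Dirichlet condition. For $s=2$ we extend the theorem of Mellet and
Wu to Lipschitz domains and arbitrary measurable coefficients.
\end{abstract}

\noindent{\bf Keywords:} Nonlocal perimeters, $\Gamma$-convergence, fractional Laplacian, Robin
conditions, capillarity.

\medskip
49J45, 49Q20, 35R11

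\section{Introduction}

Let $\Omega\subset\R^n$, $n\geq1$, be a bounded open set with Lipschitz boundary. To a measurable
set $E\subset\Omega$ we associate the potential $\ph$ which solves
\begin{equation}\label{eq:phi}
\phi+\eps^s\lap\phi=\chi_E\qquad\mbox{in }\Omega
\end{equation}
with the Robin condition
\begin{equation}\label{eq:bc}
\begin{cases}
\alpha\phi+\beta\eps\,\na\phi\cdot\nu_\Omega=0\quad\mbox{on }\pa\Omega&\mbox{ if }s=2,\\[2pt]
\alpha\phi+\beta(\phi-\bar\phi)=0\quad\mbox{in }\Cc\Omega=\R^n\setminus\Omega&\mbox{ if }s<2.
\end{cases}
\end{equation}
Here $\alpha,\beta\geq0$ are measurable functions with $\alpha+\beta>0$. We write
$j(z)=c_{n,s}|z|^{-n-s}$ for the kernel of the operator $\lap$, whose symbol is $|\xi|^s$, and
\begin{equation}\label{eq:bar}
\psi(z)=\int_\Omega j(z-y)\,dy,\qquad
\bar u(z)=\frac1{\psi(z)}\int_\Omega j(z-y)u(y)\,dy,\qquad z\notin\overline\Omega .
\end{equation}
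Thus $\phi-\bar\phi$ is the normalized nonlocal normal derivative of \cite{DRV}. The problem depends
on the coefficients only through
$$a=\frac{\alpha}{\alpha+\beta}\in[0,1],$$
with $a\equiv0$ for Neumann and $a\equiv1$ for Dirichlet conditions. We study the limit $\eps\to0$
of
\begin{equation}\label{eq:J}
\J(E)=\frac1{\lambda_\eps}\int_E(1-\ph)\,dx,\qquad
\lambda_\eps=\begin{cases}\eps|\ln\eps|&\mbox{if }s=1,\\ \eps&\mbox{if }s\in(1,2].\end{cases}
\end{equation}

In the whole space $\J$ is a nonlocal perimeter with a convolution kernel, and its convergence to a
multiple of the perimeter is well understood \cite{AB,BBM,Davila,Ponce,BP}. For $s=2$ with Neumann
conditions, this approximation of the perimeter was used by Amstutz and Van Goethem \cite{AVG}.
General boundary conditions were considered by Mellet and Wu \cite{MW}. For $s\in(0,1)$, with
$\lambda_\eps=\eps^s$, they obtained a nonlocal $\Gamma$-limit for arbitrary coefficients. For $s=2$
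they found a contact energy of the kind known from Modica's work \cite{Modica}:

\begin{theorem}[{\cite[Theorem 2.4]{MW}}]\label{thm:MW}
Let $s=2$. Suppose that $\pa\Omega$ is $C^1$ with H\"older continuous normal, that $\alpha,\beta$
are Lipschitz with $\inf(\alpha+\beta)>0$, and that $\mathcal H^{n-2}(\pa\{a>1/2\})<\infty$. Then
$\J$ $\Gamma$-converges to $\frac12P(E,\Omega)+\int_{\pa\Omega}\min(a,\frac12)\chi_E\,d\Hn$.
\end{theorem}

For $s\in[1,2)$, \cite[Proposition 2.5]{MW} gives the limit of $\J(E)$ for a fixed set $E$ when
$a\equiv0$ or $a\equiv1$, and the $\Gamma$-limit is not determined. The subsequent work on these
energies in chemotaxis \cite{KMW,Mellet,Rozowski,JM} concerns local operators. The closest result
that we know for nonlocal operators of order $s\geq1$ is due to Dipierro, Patrizi, Valdinoci and
Vaughan \cite{DPVV}. They add exterior Dirichlet data to the fractional Allen--Cahn energy of
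\cite{SV} and obtain a boundary term given by a half-line problem, in dimension one and under a
constraint on the competitors near the boundary. Their energy is different from \eqref{eq:J}, and
neither result contains the other.

In this paper we determine the $\Gamma$-limit of $\J$ for all $s\in[1,2]$. Together with
\cite[Theorem 2.2]{MW}, this covers every order $s\in(0,2]$. The main case is $s\in(1,2)$ with
conditions intermediate between Neumann and Dirichlet, where the answer differs qualitatively from
Theorem \ref{thm:MW}.

\paragraph{Outline of the rest of the paper}
Section \ref{sec:main} contains the statements and Section \ref{sec:pre} the tools common to all
cases. We treat $s=1$ in Section \ref{sec:one}. Section \ref{sec:half} studies a half-space problem,
which is used in Section \ref{sec:proof} for $s\in(1,2]$. The properties of the boundary energy are
proved in Section \ref{sec:prop}, and compactness in the appendix.

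\section{Main results of the paper}\label{sec:main}

\subsection{Setting}
Convergence of sets, and $\Gamma$-convergence, refer to the $L^1$ distance. The limit functionals
are $+\infty$ when $P(E,\Omega)=\infty$. In integrals over $\pa\Omega$, functions are identified
with their traces, and ``a.e.'' on a hypersurface refers to $\Hn$. We set
$d(x)=\dist(x,\pa\Omega)$ and $\Omega_r=\{x\in\Omega:d(x)>r\}$.

When $s=2$ we make no assumption on $a$. When $s<2$ we assume that $a$ has a trace: for a.e.\
$x\in\pa\Omega$ there is a number, denoted by $a(x)$, such that
\begin{equation}\label{eq:A}
\lim_{r\to0}r^{-n}\int_{B_r(x)\setminus\Omega}|a(z)-a(x)|\,dz=0 .
\end{equation}
This holds, for instance, if $a$ is continuous or of bounded variation.

Solutions are understood in the weak sense. For $s<2$, condition \eqref{eq:bc} reads
$\phi=(1-a)\bar\phi$ in $\Cc\Omega$. Substituting it in \eqref{eq:phi}, as in Abatangelo
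\cite{Abatangelo} (see also \cite{AFR}), leads to the form
\begin{equation}\label{eq:form}
\E(u,v)=\frac12\iint_{\Omega\times\Omega}k(x,y)(u(x)-u(y))(v(x)-v(y))\,dx\,dy
+\int_\Omega\kappa\,uv\,dx,
\end{equation}
$$
k(x,y)=j(x-y)+\int_{\Cc\Omega}(1-a(z))\frac{j(x-z)j(y-z)}{\psi(z)}\,dz,\qquad
\kappa(x)=\int_{\Cc\Omega}a(z)j(x-z)\,dz .
$$
For $s=2$ we set
$\E(u,v)=\int_\Omega\na u\cdot\na v+\eps^{-1}\int_{\pa\Omega}\frac a{1-a}uv\,d\Hn$, with
$\infty\cdot0=0$. We write $\E(u)=\E(u,u)$ and
$$V=\{u\in H^{s/2}(\Omega):\E(u)<\infty\}.$$
Then $\ph=G_\eps\chi_E$, where $G_\eps f$ is the unique $u\in V$ such that
\begin{equation}\label{eq:weak}
\int_\Omega uv+\eps^s\E(u,v)=\int_\Omega fv\qquad\mbox{for all }v\in V.
\end{equation}

For $s>1$ the elements of $V$ have traces. Among the functions $v\in V$ with $0\leq v\leq1$ there is
one, $v_0$, which maximizes $\Hn(\pa\Omega\cap\{v>0\})$: take a convergent positive combination of a
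maximizing sequence. We define
\begin{equation}\label{eq:Z}
Z=\{x\in\pa\Omega:v_0(x)=0\}.
\end{equation}
By maximality, every $u\in V$ vanishes a.e.\ on $Z$. So $Z$ is the largest part of $\pa\Omega$ on
which finite energy forces a zero trace. It is defined up to null sets and does not depend on
$\eps$. Similar sets occur for local Robin conditions given by measures \cite{AW}.

\subsection{The case $s\in(1,2)$}
Let $X$ be the class of continuous $u:\R\to\R$ with $u=0$ on $(-\infty,0]$ and
$1-u\in H^{s/2}(0,\infty)$. For $\theta\in[0,1]$ and $u\in X$ set
$$
\E_\theta(u)=\frac{c_{1,s}}2\iint_{\R^2}\frac{|u(t)-u(\tau)|^2}{|t-\tau|^{1+s}}\,dt\,d\tau
-(1-\theta)\mathcal R(u),\qquad
\mathcal R(u)=s\,c_{1,s}\int_0^\infty z^s\Big(\int_0^\infty\frac{u(t)\,dt}{(t+z)^{1+s}}\Big)^2dz,
$$
and define
\begin{equation}\label{eq:gamma}
\gamma_s(\theta)=\inf_{u\in X}\Big\{\int_0^\infty\min\big(u^2,(1-u)^2\big)\,dt+\E_\theta(u)\Big\},
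\qquad \sigma_s=\frac1{s\sin(\pi/s)} .
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $s\in(1,2)$ and assume \eqref{eq:A}. Then $\J$ $\Gamma$-converges to
$$\F(E)=\sigma_sP(E,\Omega)+\int_Z\gamma_s(a(x))\,\chi_E(x)\,d\Hn(x).$$
\end{theorem}

We have no closed formula for $\gamma_s$, but we can describe its shape.

\begin{proposition}\label{prop:gamma}
Let $s\in(1,2)$. The function $\gamma_s$ is continuous, concave and strictly increasing on $[0,1]$,
with $\gamma_s(0)>0$ and $\gamma_s(1)=\sigma_s$. There is $c=c(s)>0$ such that
$\gamma_s(\theta)\leq\sigma_s-c(1-\theta)^{2-1/s}$.
\end{proposition}

The set $Z$ can be located with the following criteria.

\begin{proposition}\label{prop:Z}
Let $s\in(1,2)$.
\begin{itemize}
\item[(i)] Almost every $x\in\pa\Omega$ with
$\liminf_{r\to0}r^{1-n-s}\int_{B_r(x)\setminus\Omega}a>0$ belongs to $Z$. In particular $Z$ contains
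a.e.\ boundary point at which $a(x)>0$.
\item[(ii)] If $O$ is open and $a\,d^{-s}\in L^1(O\setminus\Omega)$, then $\Hn(Z\cap O)=0$.
\end{itemize}
\end{proposition}

These results show three differences with Theorem \ref{thm:MW}.

First, the limit is discontinuous at the Neumann condition. For a constant coefficient $a>0$ the
boundary density is at least $\gamma_s(0)>0$, however small $a$ is, while for $a\equiv0$ it is zero.

Second, the limit is not determined by the values of $a$ on $\pa\Omega$, even for continuous $a$. If
$a=\min(1,d^p)$ with $p>0$, the boundary density is $\gamma_s(0)$ for $p\leq s-1$ and zero for
$p>s-1$.

Third, the density is strictly less than the surface tension $\sigma_s$ wherever $a<1$. The contact
angle formally given on $Z$ by Young's law, $\cos\vartheta=-\gamma_s(a)/\sigma_s$, thus equals $\pi$
only where $a=1$. In the local case this happens as soon as $a\geq1/2$.

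\subsection{The case $s=1$}
At the critical order the density is linear in $a$.

\begin{theorem}\label{thm:one}
Let $s=1$ and assume \eqref{eq:A}. Then $\J$ $\Gamma$-converges to
$$\F(E)=\frac1\pi P(E,\Omega)+\frac1\pi\int_{\pa\Omega}a(x)\chi_E(x)\,d\Hn(x).$$
\end{theorem}

\subsection{The case $s=2$}
The proof of Theorem \ref{thm:main} also applies to the local problem.

\begin{theorem}\label{thm:two}
Let $s=2$ and let $a:\pa\Omega\to[0,1]$ be any measurable function. Then $\J$ $\Gamma$-converges to
$$\F(E)=\frac12P(E,\Omega)+\frac12\int_Z\chi_E\,d\Hn
+\int_{\pa\Omega\setminus Z}\min\Big(a,\frac12\Big)\chi_E\,d\Hn .$$
\end{theorem}

If $a$ is continuous at $x$ and $a(x)<1$, then $V$ contains all cutoff functions supported near $x$.
Hence $Z=\{a=1\}$ whenever $a$ is continuous a.e., and we recover the formula of Theorem
\ref{thm:MW}.

\subsection{Convergence of minimizers}
\begin{proposition}\label{prop:comp}
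Let $s\in[1,2]$, with \eqref{eq:A} if $s<2$.
\begin{itemize}
\item[(i)] If $\J(E_\eps)$ is bounded along a sequence $\eps\to0$, then a subsequence of $E_\eps$
converges to a set of finite perimeter.
\item[(ii)] If $n\geq2$ and $0<m<|\Omega|$, then $\inf_{|E|=m}\J(E)\to\min_{|E|=m}\F(E)$. Sets of
volume $m$ which attain the infimum up to $o(1)$ converge, along subsequences, to minimizers of the
limit problem.
\end{itemize}
\end{proposition}

\subsection{Comments about the proofs}
From \cite{MW} we take the variational formula \eqref{eq:var}, the blow-up at scale $\eps$, and the
idea of removing a boundary layer from $E$ to build a recovery sequence. Their lower bound for $s=2$
uses the Modica--Mortola inequality, which is not available for $s<2$.

We use submodularity instead. It shows that a sequence $E_\eps\to E$ can be enlarged, at almost no
cost, so that it contains $E\cap\Omega_{2L\eps}$ for a large fixed $L$. The whole boundary layer is
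then visible in the blow-up. In the half-space, a layer-cake argument shows that tangential
oscillations cannot lower the energy (Lemma \ref{lem:opt}). Submodularity and coarea arguments are
familiar in cell problems for interfacial energies, see \cite{CT}.

We need no boundary regularity for \eqref{eq:phi} and no boundary estimates on its Green function.
For heat kernel estimates with constant Robin coefficients in smoother domains, see \cite{CKSV}.

\section{Preliminary and notations}\label{sec:pre}

We write $\Pi=\{y=(y',y_n)\in\R^n:y_n>0\}$, and $\omega_{n-1}$ for the volume of the unit ball of
$\R^{n-1}$. Functions on $\Omega$ are extended by zero unless stated otherwise.

\subsection{Traces and boundary layers}\label{sec:layers}
We use the following standard facts for $1<s\leq2$ (see \cite[Chapter 3]{McLean} and
\cite[Chapter 6]{AH}). On a Lipschitz domain the trace operator is locally compact from $H^{s/2}$ to
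$L^2$. Its kernel is the closure $H^{s/2}_0$ of $C_c^\infty$, and extension by zero is bounded from
$H_0^{s/2}$ to $H^{s/2}(\R^n)$. Moreover
\begin{equation}\label{eq:leb}
r^{-n}\int_{B_r(x)\cap\Omega}|u-u(x)|\to0\qquad\mbox{for a.e. }x\in\pa\Omega .
\end{equation}
Property \eqref{eq:leb} also holds in $BV(\Omega)$, where the trace is continuous into
$L^1(\pa\Omega)$ under strict convergence \cite[Theorems 3.87 and 3.88]{AFP}.

We call $E$ \emph{regular} if $E=\Omega\cap A$, with $A$ smooth, bounded, open and
$\Hn(\pa A\cap\pa\Omega)=0$. Every $E$ with $P(E,\Omega)<\infty$ is a strict limit in $BV(\Omega)$
of regular sets. Indeed, extend $\chi_E$ to a compactly supported $u\in BV(\R^n)$ with
$|Du|(\pa\Omega)=0$ \cite[Proposition 3.21]{AFP}, mollify, and select superlevel sets by Sard's
theorem and the coarea formula. Each functional $\F$ above is continuous under strict convergence,
and the $\Gamma$-$\limsup$ is lower semicontinuous. So \emph{it suffices to prove the $\limsup$
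inequalities for regular sets}.

Let $M$ be either $\pa\Omega$ or $\pa\Omega\cup\pa A$, and let $d_M=\dist(\cdot,M)$. Near a.e.\
$x\in M$, the set $M$ is the graph of a Lipschitz function which is differentiable at $x$ and whose
gradient has a Lebesgue point there. We only blow up at such points, and we rotate the coordinates
so that the inner normal to $\Omega$ (or to $A$) is $e_n$. Then $d_M(x+ry)/r\to|y_n|$ locally
uniformly as $r\to0$.

\begin{lemma}\label{lem:avg}
Fix $T>0$. For $0<r\leq1/T$ and $x\in M$ there are weights $0\leq w_{r,x}\leq C_T\chi_{B_{2T}}$ such
that, for all measurable $q\geq0$,
$$\frac1r\int_{\{d_M<Tr\}}q=\int_M\int_{\R^n}q(x+ry)\,w_{r,x}(y)\,dy\,d\Hn(x).$$
For a.e.\ $x\in M$, $w_{r,x}$ converges in $L^1$ as $r\to0$ to
$$w(y)=\frac{\chi_{\{|y|<2T,\ |y_n|<T\}}}{\omega_{n-1}(4T^2-y_n^2)^{(n-1)/2}},
\qquad\mbox{and}\quad\int w(y',t)\,dy'=1\ \mbox{ for }|t|<T.$$
\end{lemma}

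\begin{proof}
Take $w_{r,x}(y)=r^{n-1}/\Hn(M\cap B_{2Tr}(x+ry))$ if $|y|<2T$ and $d_M(x+ry)<Tr$, and zero
otherwise. The identity is Fubini's theorem. The ball in the denominator contains a ball of radius
$Tr$ centered on $M$, which gives the bound. The area formula gives convergence for a.e.\ $y$.
\end{proof}

In particular $|\Omega\setminus\Omega_r|/r\to P(\Omega)$ and $|\Omega\cap\{d_M<r\}|\leq Cr$ for all
$r$. For $s>1$ this implies
\begin{equation}\label{eq:tail}
\frac1\eps\int_{\Omega\cap\{d_M\geq T\eps\}}\Big(\frac\eps{d_M}\Big)^s\leq CT^{1-s}.
\end{equation}

\subsection{Alternative formulas for $\J$ and $\E$}
The operator $G_\eps$ is symmetric. Since truncations decrease $\E$, we have $0\leq G_\eps f\leq1$
when $0\leq f\leq1$. Taking $v=\ph$ in \eqref{eq:weak} gives, as in \cite{MW},
\begin{equation}\label{eq:var}
\lambda_\eps\J(E)=\min_{u\in V}\Big\{\int_\Omega(u-\chi_E)^2+\eps^s\E(u)\Big\},
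\end{equation}
with minimizer $\ph$. Expanding \eqref{eq:J} gives the submodularity inequality
\begin{equation}\label{eq:sub}
\J(E)+\J(B)-\J(E\cup B)-\J(E\cap B)
=\frac2{\lambda_\eps}\int_{E\setminus B}G_\eps\chi_{B\setminus E}\geq0 .
\end{equation}

The definitions \eqref{eq:bar} and \eqref{eq:form} make sense when $\Omega$ is replaced by a set $D$
which is a dilate of $\Omega$ or the half-space $\Pi$. For $s<2$, expanding $k$ gives
\begin{equation}\label{eq:form2}
\E(u,v)=\frac12\iint_{D\times D}j(x-y)(u(x)-u(y))(v(x)-v(y))
+\int_{\Cc D}\psi\,\big[\overline{uv}-(1-a)\bar u\bar v\big].
\end{equation}
Let $\tilde u$ denote the \emph{Robin extension} of $u$, equal to $u$ in $D$ and to $(1-a)\bar u$
outside. If $v\in C_c^\infty(D)$, then $\lap v=-\psi\bar v$ outside $D$. Thus, for bounded $u$,
\begin{equation}\label{eq:dist}
\E(u,v)=\int_{\R^n}\tilde u\,\lap v .
\end{equation}

Robin extensions are stable under blow-up. Suppose that \eqref{eq:A} holds at $x$, and that the
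functions $u_r$ on $D_r=(\Omega-x)/r$ are uniformly bounded. Then
\begin{equation}\label{eq:ext}
u_r\to u\mbox{ in }L^1_{loc}(\Pi)\quad\Longrightarrow\quad
\tilde u_r\to\tilde u\mbox{ in }L^1_{loc}(\R^n),
\end{equation}
where $\tilde u_r$ is formed with $D_r$ and $a(x+r\,\cdot)$, and $\tilde u$ with $\Pi$ and the
constant $a(x)$. Indeed, $j(z-\cdot)\chi_{D_r}\to j(z-\cdot)\chi_\Pi$ in $L^1$ for each $z$ with
$z_n<0$.

Finally we need a cutoff estimate. For $\zeta\in C_c^\infty(\R^n)$ let
$\Xi_\zeta(x)=\int j(x-y)(\zeta(x)-\zeta(y))^2dy$, so that $\Xi_\zeta\leq C(1+|x|)^{-n-s}$. Given a
bounded $u$ on $D$, let $U=|u|$ in $D$ and $U=\overline{|u|}$ outside. Then
\begin{equation}\label{eq:cut}
\frac12\iint_{D\times D}k(x,y)|u(x)u(y)|(\zeta(x)-\zeta(y))^2\leq\int_{\R^n}U^2\,\Xi_\zeta .
\end{equation}
To see this, use $(\zeta(x)-\zeta(y))^2\leq2(\zeta(x)-\zeta(z))^2+2(\zeta(y)-\zeta(z))^2$ in the
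second term of $k$. That term then contributes at most
$2\iint_{D\times\Cc D}j(x-z)U(x)U(z)(\zeta(x)-\zeta(z))^2$. It remains to apply
$2U(x)U(z)\leq U(x)^2+U(z)^2$ to both terms. With $u=1$, \eqref{eq:cut} shows that multiplication by
$\zeta$ preserves bounded functions of finite energy.

Suppose now that $u$ is a bounded solution of \eqref{eq:weak} in $D$ with $\eps=1$. We test with
$\zeta^2u$ and use the identity
$\E(u,\zeta^2u)=\E(\zeta u)-\frac12\iint k\,u(x)u(y)(\zeta(x)-\zeta(y))^2$ to get
\begin{equation}\label{eq:cacc}
\int_D\zeta^2u^2+\E(\zeta u)\leq\int_D\zeta^2fu+\int_{\R^n}U^2\,\Xi_\zeta .
\end{equation}
For $s=2$, \eqref{eq:dist} and \eqref{eq:cacc} hold with $\tilde u=u\chi_D$, $U=|u|\chi_D$ and
$\Xi_\zeta=|\na\zeta|^2$.

\subsection{Comparison with nonlocal perimeters in $\R^n$}
Let $p_t$ be the heat kernel of $\lap$ and $K=\int_0^\infty e^{-t}p_t\,dt$, so that
$\widehat K=(1+|\xi|^s)^{-1}$. The kernel $p_t$ is radial, strictly decreasing in $|z|$ and bounded
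by $Ct|z|^{-n-s}$ \cite{BG}. Hence $K$ is radial, strictly decreasing and bounded by $C|z|^{-n-s}$.
For $s\in(1,2]$, the formula $|t|=\frac2\pi\int_0^\infty(1-\cos t\xi)\xi^{-2}d\xi$ gives
\begin{equation}\label{eq:sigma}
\int K(z)(z_n)_+\,dz=\frac1\pi\int_0^\infty\frac{\xi^{s-2}}{1+\xi^s}\,d\xi
=\frac1{s\sin(\pi/s)}=\sigma_s .
\end{equation}
For $\rho>0$ let $K^\rho=(K-K(\rho e_n))_+$. This kernel vanishes outside $B_\rho$ and satisfies
$\int(K-K^\rho)\leq C\rho^{-s}$. For $s>1$, the numbers $\sigma^\rho=\int K^\rho(z)(z_n)_+dz$ tend
to $\sigma_s$ as $\rho\to\infty$. We write $K_\eps=\eps^{-n}K(\cdot/\eps)$ and define $K^\rho_\eps$
in the same way.

\begin{lemma}\label{lem:cmp}
If $f\geq0$ is bounded, then $G_\eps f\geq K_\eps^\rho*f$ a.e.\ in $\Omega_{\rho\eps}$.
Consequently, for every $E\subset\Omega$,
\begin{align}
1-\ph&\geq K^\rho_\eps*\chi_{\Cc E}&&\mbox{a.e. in }\Omega_{\rho\eps},\label{eq:low}\\
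1-\ph&\leq K_\eps*\chi_{\Cc E}+C(\eps/d)^s&&\mbox{a.e. in }\Omega,\label{eq:up}\\
1-\ph&\leq C\big(\eps/\dist(\cdot,\Cc E)\big)^s&&\mbox{a.e. in }E.\label{eq:barrier}
\end{align}
\end{lemma}

\begin{proof}
Since $e^{-t}p_t*K\leq K$, the function $N=K-K^\rho=\min(K,K(\rho e_n))$ satisfies
$e^{-t}p_t*N\leq N$. Therefore $N+\lap N\geq0$ in distributions.

Let $0\leq g\in C_c^\infty(\Omega_{\rho\eps})$. Then $v=K_\eps^\rho*g$ belongs to
$C_c^\infty(\Omega)$ and satisfies $v+\eps^s\lap v\leq g$. Since $\lap v\leq0$ outside $\Omega$,
\eqref{eq:dist} gives $\int v\varphi+\eps^s\E(v,\varphi)\leq\int g\varphi$ for all bounded
nonnegative $\varphi\in V$. The choice $\varphi=(v-G_\eps g)_+$ yields $v\leq G_\eps g$. Thus
$\int g\,G_\eps f=\int f\,G_\eps g\geq\int g\,K^\rho_\eps*f$, which is the first assertion.

Inequality \eqref{eq:low} follows because $1-\ph\geq G_\eps\chi_{\Omega\setminus E}$. We also have
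$\ph\geq K_\eps*\chi_E-C\rho^{-s}$ in $\Omega_{\rho\eps}$. Using this for all rational $\rho$ gives
\eqref{eq:up}, and the decay of $K$ then gives \eqref{eq:barrier}.
\end{proof}

The next lemma is a weighted version of a classical lower bound \cite{BBM,Ponce}.

\begin{lemma}\label{lem:inf}
Let $\varrho_\eps\geq0$ be radial kernels supported in $B_{r_\eps}$, with $r_\eps\to0$ and
$\int\varrho_\eps(z)(z_n)_+dz\to\sigma$. Let $E_\eps\to E$ in $L^1_{loc}(\R^n)$ with $P(E)<\infty$,
and let $b\geq0$ be bounded and lower semicontinuous. Then
$$\liminf_{\eps\to0}\int_{E_\eps}b\;\varrho_\eps*\chi_{\Cc E_\eps}\geq\sigma\int_{\pa^*E}b\,d\Hn .$$
\end{lemma}

\begin{proof}
In polar coordinates the integral on the left is
$$\int_{\pa B_1}\int_0^{r_\eps}r^n\varrho_\eps(re)
\Big[\frac1r\int b(x)\big(\chi_{E_\eps}(x)-\chi_{E_\eps}(x+re)\big)_+dx\Big]dr\,de .$$
If $\varphi\in C_c^\infty$ and $0\leq\varphi\leq b$, the bracket is at least
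$r^{-1}\int_{E_\eps}(\varphi(x)-\varphi(x-re))\,dx$. This tends to
$\int_{\pa^*E}\varphi\,e\cdot\nu_E$, uniformly in $r\leq r_\eps$. The supremum of the limit over
$\varphi$ is $\int_{\pa^*E}b\,(e\cdot\nu_E)_+$. We conclude by Fatou's lemma in $e$.
\end{proof}

\section{The case $s=1$ -- Proof of Theorem \ref{thm:one}}\label{sec:one}
Recall that $c_{n,1}\omega_{n-1}=c_{1,1}=1/\pi$.

\begin{proof}[Part 1: the $\liminf$ condition]
Let $a^*=1$ in $\Omega$ and $a^*=a$ outside. For $L\geq1$ consider the quadratic form
$$Q(v)=\frac12\iint_{\{|x-y|>L\eps\}}a^*(x)a^*(y)j(x-y)(v(x)-v(y))^2dx\,dy .$$
For $u\in V$, extended by zero, we have $Q(u)\leq\E(u)$. Also $\eps Q(v)\leq t\|v\|_{L^2}^2$ for all
$v$, with $t=C/L$. Since $Q(\chi_E)\leq(1+t)Q(u)+(1+1/t)Q(u-\chi_E)$, formula \eqref{eq:var} gives
\begin{equation}\label{eq:low1}
\Big(1+\frac CL\Big)\J(E)\geq\frac{Q(\chi_E)}{|\ln\eps|}
\geq\int_{\Cc E}a^*\,\varrho_\eps*\chi_E,\qquad
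\varrho_\eps=\frac{j\,\chi_{\{L\eps<|z|<1/|\ln\eps|\}}}{|\ln\eps|}.
\end{equation}
These kernels satisfy the assumptions of Lemma \ref{lem:inf} with $\sigma=1/\pi$.

Let $E_\eps\to E$ with $\J(E_\eps)$ bounded. Then $P(E)<\infty$ by Proposition \ref{prop:comp}(i),
whose proof uses only \eqref{eq:low1}. Let $b:\R^n\to[0,1]$ be continuous. The function
$b^*=\max(b,\chi_\Omega)$ is lower semicontinuous, and $a^*\geq b^*-|a-b|\chi_{\Cc\Omega}$. By polar
coordinates, Lemma \ref{lem:avg} and \eqref{eq:A},
$$\int_{\Cc\Omega}|a-b|\,\varrho_\eps*\chi_\Omega
\leq\frac C{|\ln\eps|}\int_\eps^1\Big(\frac1r\int_{\{d<r\}\setminus\Omega}|a-b|\Big)\frac{dr}r
\longrightarrow C\int_{\pa\Omega}|a-b|\,d\Hn .$$
Applying Lemma \ref{lem:inf} to $\Cc E_\eps$ with weight $b^*$, we find
$$\Big(1+\frac CL\Big)\liminf_{\eps\to0}\J(E_\eps)\geq
\frac1\pi P(E,\Omega)+\frac1\pi\int_{\pa\Omega}b\chi_E\,d\Hn-C\int_{\pa\Omega}|a-b|\,d\Hn .$$
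We let $L\to\infty$ and $b\to a$ in $L^1(\pa\Omega)$.
\end{proof}

\begin{proof}[Part 2: the $\limsup$ condition]
Let $E=\Omega\cap A$ be regular and $M=\pa\Omega\cup\pa A$. We show that $E_\eps=E$ is a recovery
sequence. By \eqref{eq:barrier}, $q_\eps=\chi_E(1-\ph)\leq C\min(1,\eps/d_M)$. Set
$$\Theta_\eps(r)=\frac1{\eps\ln2}\int_{\{r/2<d_M<r\}}q_\eps .$$
Then $\Theta_\eps(r)\leq C\min(1,r/\eps)$, and $\Theta_\eps(r)=0$ for
$r>2\operatorname{diam}\Omega$. Hence
\begin{equation}\label{eq:Theta}
\J(E)=\frac1{|\ln\eps|}\int_0^\infty\Theta_\eps(r)\frac{dr}r
=\int_0^1\Theta_\eps(\eps^\tau)\,d\tau+o(1).
\end{equation}

Fix $\tau\in(0,1)$ and let $r=\eps^\tau$. Almost every $x\in M\cap\overline E$ lies in
$\pa A\cap\Omega$ or in $\pa\Omega\cap A$. Let $u_r(y)=\widetilde{\ph}(x+ry)$. Since $\eps/r\to0$,
we have $u_r\to1$ in $\Pi$. If $x\in\pa\Omega$, then $u_r\to1-a(x)$ outside $\Pi$ by \eqref{eq:ext}.
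If $x\in\Omega$, we only use $u_r\geq0=1-a^*(x)$.

Let $0\leq\varphi\in C_c^\infty(\Pi)$. The function $(-\Delta)^{1/2}\varphi$ has integral zero and
is nonpositive outside $\Pi$. So in both cases \eqref{eq:dist} gives
\begin{align*}
\limsup_{\eps\to0}\int\frac r\eps\,q_\eps(x+ry)\varphi(y)\,dy
&=\limsup_{\eps\to0}\int u_r\,(-\Delta)^{1/2}\varphi\\
&\leq-a^*(x)\int_{\Cc\Pi}(-\Delta)^{1/2}\varphi=a^*(x)\int\frac{\varphi(y)}{\pi y_n}\,dy .
\end{align*}
The functions $(r/\eps)q_\eps\chi_{\{d_M>r/2\}}$ are uniformly bounded. We apply Lemma \ref{lem:avg}
to them with $T=1$, and approximate $w\chi_{\{y_n>1/2\}}$ in $L^1$ by test functions $\varphi$ as
above. This gives
$$\limsup_{\eps\to0}\Theta_\eps(\eps^\tau)\leq
\frac1{\ln2}\int_{1/2}^1\frac{dt}{\pi t}\int_{M\cap\overline E}a^*\,d\Hn=\F(E).$$
Since $\Theta_\eps$ is bounded, \eqref{eq:Theta} and Fatou's lemma give $\limsup\J(E)\leq\F(E)$.
\end{proof}

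\section{The problem in a half-space}\label{sec:half}
In this section $s\in(1,2]$, and $\E_\theta$ is the form $\E$ on $\Pi$ with $\eps=1$ and constant
coefficient $a\equiv\theta\in[0,1]$. For $n=1$ and $s<2$, \eqref{eq:form2} shows that this agrees
with the notation of Section \ref{sec:main}.

We set $V_\Pi=H^1(\Pi)$ if $s=2$ and $\theta<1$, and $V_\Pi=H_0^{s/2}(\Pi)$ otherwise. In particular,
for $s<2$ we impose a zero trace even when $\theta=0$. The norm
$(\|v\|_{L^2}^2+\E_\theta(v))^{1/2}$ is equivalent to the $H^{s/2}$ norm on $V_\Pi$. For $s<2$ this
follows from
\begin{equation}\label{eq:equiv}
\frac{c_{n,s}}2[v]^2_{H^{s/2}(\Pi)}\leq\E_\theta(v)\leq\E_1(v)
=\frac{c_{n,s}}2[v\chi_\Pi]^2_{H^{s/2}(\R^n)} .
\end{equation}

\subsection{Bounded solutions}
A \emph{solution} with datum $f\in L^\infty(\Pi)$ is a function $u\in L^\infty(\Pi)$ such that
$\zeta u\in V_\Pi$ for all $\zeta\in C_c^\infty(\R^n)$, and $\int uv+\E_\theta(u,v)=\int fv$ for all
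$v\in V_\Pi$ with bounded support. Writing $u=\zeta u+(1-\zeta)u$ and using \eqref{eq:cut}, we see
that $\E_\theta(u,\cdot)$ is continuous on the elements of $V_\Pi$ supported in $\{\zeta=1\}$. Hence
solutions satisfy \eqref{eq:cacc}. When $V_\Pi=H_0^{s/2}(\Pi)$, it also follows that it is enough to
test with $v\in C_c^\infty(\Pi)$, that is, to check $u+\lap\tilde u=f$ in $\mathcal D'(\Pi)$.

\begin{lemma}\label{lem:half}
Each $f\in L^\infty(\Pi)$ has a unique solution $\GG_\theta f$. If $0\leq f\leq1$, then
$0\leq\GG_\theta f\leq1$. On nonnegative data, $\GG_\theta$ is symmetric and commutes with bounded
increasing limits. It commutes with tangential translations. If $f$ depends only on $y_n$, then
$\GG_\theta f$ is the solution of the problem with $n=1$.
\end{lemma}

\begin{proof}
If $f$ has bounded support and $0\leq f\leq1$, the Lax--Milgram theorem and truncation give a
solution in $V_\Pi$ with values in $[0,1]$. This solution operator is symmetric. By
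\eqref{eq:cacc}, a bounded increasing limit of solutions with bounded increasing data is a solution.
This gives existence in general.

For uniqueness let $u$ be a solution with $f=0$, and set $m=\sup_p\int_{B_R(p)\cap\Pi}u^2<\infty$.
We claim that $\int_{B_R(p)}U^2\leq Cm$ for all $p$, with $C$ independent of $R$. Only the case $s<2$
needs a proof. For $z_n<0$ and $y\in\Pi$ we have $|z-y|\geq|z_n|$, so
$$U(z)=C|z_n|^s\int_\Pi\frac{|u(y)|}{|z-y|^{n+s}}\,dy\leq C\mathcal M(u\chi_\Pi)(z),$$
where $\mathcal M$ is the Hardy--Littlewood maximal function. The part of $u$ in $B_{2R}(p)$ is
controlled by the $L^2$ bound for $\mathcal M$. For the remaining part and $z\in B_R(p)$, only balls
of radius at least $R$ contribute, so its maximal function is at most $C(m/R^n)^{1/2}$. This proves
the claim.

Now take a rescaled cutoff $\zeta$ equal to $1$ on $B_R(p)$, so that
$\Xi_\zeta(y)\leq CR^{-s}(1+|y-p|/R)^{-n-s}$. Then \eqref{eq:cacc} gives $m\leq CR^{-s}m$. For large
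$R$ this forces $u=0$.

The last two assertions follow from uniqueness. For the last one, note that
$\int_{\R^{n-1}}j(y',t)\,dy'=c_{1,s}|t|^{-1-s}$. So the Robin extension and $\lap$ act on functions
of $y_n$ as their one-dimensional counterparts.
\end{proof}

\subsection{One-dimensional layers}
For a bounded measurable $Y\subset(0,\infty)$, which represents the layer removed from $E$, set
$$I_\theta(Y)=\int_F(1-\GG_\theta\chi_F)\,dt,\qquad F=(0,\infty)\setminus Y .$$
We also set $\gamma_2(\theta)=\min(\theta,1/2)$.

\begin{lemma}\label{lem:1d}
For $s\in(1,2]$, $I_\theta(Y)$ is finite and nondecreasing in $\theta$, and
$\inf_YI_\theta(Y)=\gamma_s(\theta)$.
\end{lemma}

\begin{proof}
Let $s=2$. The kernel of $\GG_\theta$ is
$\frac12e^{-|t-\tau|}+(\frac12-\theta)e^{-t-\tau}$, so
$$I_\theta(Y)=\int_\R K(z)\,|F\setminus(F+z)|\,dz
-\Big(\frac12-\theta\Big)\Big(\int_Fe^{-t}dt\Big)^2 .$$
We have $|F\setminus(F+z)|\geq z_+$, with equality for half-lines. Thus the first term is at least
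$1/2$, and $I_\theta(Y)\geq\min(\theta,1/2)$. The choices $Y=\emptyset$ and $Y=(0,\ell)$ with
$\ell\to\infty$ show that this bound is sharp.

Let $s<2$. The function $u_0=\min(t_+,1)$ has finite $H^{s/2}(\R)$ seminorm because $s>1$, and
$X=u_0+H_0^{s/2}(0,\infty)$. By \eqref{eq:equiv}, the functional
$\int_0^\infty(u-\chi_F)^2+\E_\theta(u)$ is finite on $X$ and has a unique minimizer $u$. By
truncation $0\leq u\leq1$, and so $u=\GG_\theta\chi_F$.

Let $\zeta_R=\zeta(\cdot/R)$ be cutoffs increasing to $1$. We have
$\E_\theta(u,\zeta_Ru)=\int(\chi_F-u)\zeta_Ru$. Since $\int\Xi_{\zeta_R}=CR^{1-s}$, \eqref{eq:cut}
shows that $\E_\theta(\zeta_Ru)$ is bounded. The increments of $\zeta_Ru$ converge pointwise, hence
weakly in $L^2(k\,dt\,d\tau)$, to those of $u$. Together with monotone convergence in the other
terms, this gives $\E_\theta(u)=\int(\chi_F-u)u$. Adding $\int(u-\chi_F)^2$, we get
$$I_\theta(Y)=\min_{u\in X}\Big\{\int_0^\infty(u-\chi_F)^2+\E_\theta(u)\Big\}.$$
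For given $u\in X$, the best choice of $Y$ is the bounded set $\{t>0:u(t)<1/2\}$. This gives
\eqref{eq:gamma}.
\end{proof}

Let $h=1-\GG_\theta1$, so that $h\geq0$ and $\int_0^\infty h=I_\theta(\emptyset)<\infty$. By symmetry
of $\GG_\theta$,
\begin{equation}\label{eq:I}
I_\theta(Y)=\int_0^\infty h+\int_Y(1-2h)-\int_Y\GG_\theta\chi_Y .
\end{equation}
In particular $|I_\theta(Y)-I_\theta(Y')|\leq3|Y\Delta Y'|$. The infimum in Lemma \ref{lem:1d} can
therefore be taken over the countable family $\mathcal Y$ of finite unions of bounded intervals with
rational endpoints.

\subsection{Optimality of one-dimensional layers}
\begin{lemma}\label{lem:opt}
Fix $\theta\in[0,1]$ and $\ell>0$. Let $W_T=B_{2T}\cap\{0<y_n<T\}$ and
$\mathsf A_T=\omega_{n-1}(2T)^{n-1}$. As $T\to\infty$,
$$\int_{W_T}f\,(1-\GG_\theta f)\geq\mathsf A_T\big(\gamma_s(\theta)-o(1)\big),$$
uniformly over measurable $f:\Pi\to[0,1]$ with $f=1$ on $\{y_n>\ell\}$.
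\end{lemma}

\begin{proof}
Write $\GG=\GG_\theta$ and $g=(1-f)\chi_{W_T}$. On $W_T$ we have $f=1-g$ and $1-\GG f\geq h+\GG g$.
Using the symmetry of $\GG$ and $\GG\chi_{W_T}=1-h-\GG\chi_{\Pi\setminus W_T}$, we get
\begin{equation}\label{eq:opt1}
\int_{W_T}f(1-\GG f)\geq\int_{W_T}h+\int g(1-2h)-\int g\,\GG g
-\int g\,\GG\chi_{\Pi\setminus W_T}.
\end{equation}
The first term is $\mathsf A_T(\int_0^\infty h-o(1))$.

The last term is $o(\mathsf A_T)$. Indeed, tile $\{0<y_n<\ell\}$ by translates $p+Q$ of
$Q=(0,1)^{n-1}\times(0,\ell)$. For fixed $R$, all but $o(\mathsf A_T)$ of the tiles which meet $W_T$
satisfy $B_R(p)\cap\Pi\subset W_T$. Each such tile contributes at most
$\int_Q\GG\chi_{\Pi\setminus B_R}$, which tends to $0$ as $R\to\infty$ by Lemma \ref{lem:half}.

Let $m(t)=\int g(y',t)\,dy'\in[0,\mathsf A_T]$ and $Y_\mu=\{m>\mu\}\subset(0,\ell]$. The second term
in \eqref{eq:opt1} equals $\int_0^{\mathsf A_T}\int_{Y_\mu}(1-2h)\,dt\,d\mu$. We claim that
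\begin{equation}\label{eq:opt2}
\int g\,\GG g\leq\int_0^{\mathsf A_T}\int_{Y_\mu}\GG\chi_{Y_\mu}\,dt\,d\mu .
\end{equation}
For $\delta>0$ and $i\geq1$, let $N_i=\{(i-1)\delta<m\leq i\delta\}$ and $g_i=g\,\chi_{N_i}(y_n)$.
Since $g_l\leq\chi_{N_l}(y_n)$, Lemma \ref{lem:half} gives
$\int g_i\GG g_l\leq i\delta\int_{N_i}\GG\chi_{N_l}\,dt$. By symmetry we may replace the factor $i$
by $\min(i,l)$. Summing over $i$ and $l$,
$$\int g\,\GG g\leq\delta\sum_{i,l\geq1}\min(i,l)\int_{N_i}\GG\chi_{N_l}\,dt
=\delta\sum_{i\geq0}\int_{Y_{i\delta}}\GG\chi_{Y_{i\delta}}\,dt .$$
This is a Riemann sum of a bounded monotone function, and $\delta\to0$ gives \eqref{eq:opt2}.

By \eqref{eq:I}, the right side of \eqref{eq:opt1} is therefore at least
$\int_0^{\mathsf A_T}I_\theta(Y_\mu)\,d\mu-o(\mathsf A_T)$. We conclude by Lemma \ref{lem:1d}.
\end{proof}

\section{The case $s\in(1,2]$ -- Proof of Theorems \ref{thm:main} and \ref{thm:two}}
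\label{sec:proof}

When $s=2$, replacing $a$ by $1$ on $Z$ changes neither $V$ nor $\E$. We make this replacement, so
that $Z=\{a=1\}$ up to a null set. Let $\Sigma=Z$ if $s<2$ and $\Sigma=\pa\Omega$ if $s=2$. Both
theorems then state that the $\Gamma$-limit is
$$\F(E)=\sigma_sP(E,\Omega)+\int_\Sigma\gamma_s(a)\chi_E\,d\Hn .$$

\subsection{Blow-up at the boundary}
\begin{lemma}\label{lem:blow}
For a.e.\ $x\in\Sigma$ the following holds. If $f_\eps:\Omega\to[0,1]$ and $f_\eps(x+\eps\,\cdot)$
converges weakly-$*$ in $L^\infty$ to $f$ along a sequence $\eps\to0$, then
$(G_\eps f_\eps)(x+\eps\,\cdot)\to\GG_{a(x)}f$ in $L^1_{loc}(\Pi)$.
\end{lemma}

\begin{proof}
The function $u_\eps=(G_\eps f_\eps)(x+\eps\,\cdot)$ takes values in $[0,1]$. It solves
\eqref{eq:weak} in $D_\eps=(\Omega-x)/\eps$, with parameter $1$ and coefficient $a(x+\eps\,\cdot)$.
By \eqref{eq:cacc}, $\E(\zeta u_\eps)\leq C(\zeta)$ for every cutoff $\zeta$.

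On bounded sets, and in suitable fixed coordinates, $D_\eps$ is the epigraph of a function
$\Psi_\eps$. These functions are uniformly Lipschitz and converge locally uniformly to a linear
function, and their gradients converge in $L^1_{loc}$. The flattened functions
$u_\eps(y',\Psi_\eps(y')+t)$ are bounded in $H^{s/2}$ on every half-ball of $\{t>0\}$. Along a
subsequence they converge weakly in these spaces and strongly in $L^2_{loc}$, and their traces
converge in $L^2_{loc}$. Hence $u_\eps\to u$ in $L^1_{loc}(\Pi)$, where $\zeta u\in H^{s/2}(\Pi)$
for every $\zeta$. By uniqueness, it suffices to show that $u$ is a solution with datum $f$ and
$\theta=a(x)$.

\smallskip
\noindent{\bf Case 1: $x\in Z$.} We may assume that $Z$ has density $1$ in $\pa\Omega$ at $x$, and
that \eqref{eq:A} holds at $x$ if $s<2$. On bounded sets, the trace of $u_\eps$ vanishes outside a
set whose measure tends to $0$. So $u$ has zero trace and $\zeta u\in H_0^{s/2}(\Pi)=V_\Pi$. By
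\eqref{eq:dist} and \eqref{eq:ext}, $u+\lap\tilde u=f$ in $\mathcal D'(\Pi)$, as required.

\smallskip
\noindent{\bf Case 2: $s=2$ and $x\notin Z$.} Let $b=a/(1-a)$, so that
$\sqrt b\,v_0\in L^2(\pa\Omega)$. We may assume that $v_0(x)>0$, that $b$ is finite and approximately
continuous at $x$, and that $x$ is an $L^2$-Lebesgue point of $\sqrt b\,v_0$. We may also assume that
\eqref{eq:leb} holds for $v_0$ and that $\int_{B_r(x)\cap\Omega}|\na v_0|^2=O(r^{n-1})$. The last
property holds $\Hn$-a.e.\ for any finite measure \cite[Theorem 2.56]{AFP}.

Let $v_\eps=v_0(x+\eps\,\cdot)$ and $b_\eps=b(x+\eps\,\cdot)$. Then $v_\eps-v_0(x)$ and $\na v_\eps$
tend to $0$ in $L^2(D_\eps\cap B_R)$ for each $R$. We test the equation with $\zeta v_\eps$, where
$\zeta\in C_c^\infty(\R^n)$. The boundary term is
$$\int_{\pa D_\eps}\zeta\,\big(\sqrt{b_\eps}\,u_\eps\big)\big(\sqrt{b_\eps}\,v_\eps\big)\,d\Hn .$$
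In the flattened coordinates the last factor converges to $\sqrt{b(x)}\,v_0(x)$ in $L^2_{loc}$. The
middle factor is bounded in $L^2_{loc}$ and converges in measure, hence weakly, to $\sqrt{b(x)}\,u$.
The area elements converge boundedly in measure. Passing to the limit and dividing by $v_0(x)$, we
get $\int_\Pi u\zeta+\E_{a(x)}(u,\zeta)=\int_\Pi f\zeta$. By density, $u$ is a solution.
\end{proof}

\subsection{The $\liminf$ condition}
Let $E_\eps\to E$ along a sequence for which $\J(E_\eps)$ has a finite limit. By Proposition
\ref{prop:comp}(i), $P(E)<\infty$.

\medskip
\noindent{\bf Step 1: filling $E_\eps$ up to distance $2L\eps$ from the boundary.}
Fix $L\geq1$. The coarea formula and Lemma \ref{lem:avg} give
$$\int_{L\eps}^{2L\eps}P(\Omega_t)\,dt=|\Omega_{L\eps}\setminus\Omega_{2L\eps}|
=L\eps\,(P(\Omega)+o(1)).$$
Choose $t_\eps\in(L\eps,2L\eps)$ with $\limsup P(\Omega_{t_\eps})\leq P(\Omega)$, and set
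$F_\eps=E\cap\Omega_{t_\eps}$. We have
$P(F_\eps)\leq P(E)+P(\Omega_{t_\eps})-P(E\cup\Omega_{t_\eps})$ and
$E\cup\Omega_{t_\eps}\to\Omega$. By lower semicontinuity, $\limsup P(F_\eps)\leq P(E)$.

The estimate $\|\chi_F(\cdot+z)-\chi_F\|_{L^1}\leq\int_{\pa^*F}|z\cdot\nu_F|$ and \eqref{eq:sigma}
give $\int_FK_\eps*\chi_{\Cc F}\leq\eps\sigma_sP(F)$ for any set $F$ of finite perimeter. With
\eqref{eq:up} and \eqref{eq:tail}, we deduce
$$\limsup_{\eps\to0}\J(F_\eps)\leq\sigma_sP(E)+CL^{1-s}.$$
On the other hand, the sets $E_\eps\cap F_\eps$ are contained in $\Omega_{L\eps}$ and converge to
$E$. By \eqref{eq:low} with $\rho=L$, and Lemma \ref{lem:inf} with $b=1$,
$$\liminf_{\eps\to0}\J(E_\eps\cap F_\eps)\geq\sigma^LP(E).$$
Let $E_\eps'=E_\eps\cup F_\eps$. Then $E'_\eps\to E$, $E_\eps'\supset E\cap\Omega_{2L\eps}$, and
\eqref{eq:sub} gives
\begin{equation}\label{eq:fill}
\lim_{\eps\to0}\J(E_\eps)\geq\liminf_{\eps\to0}\J(E_\eps')-(\sigma_s-\sigma^L)P(E)-CL^{1-s}.
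\end{equation}

\noindent{\bf Step 2: the energy of $E'_\eps$.}
Let $q_\eps=\chi_{E_\eps'}(1-\phi^\eps_{E_\eps'})$, and fix $T,\rho,\delta>0$. For small $\eps$,
\eqref{eq:low} gives
$$\J(E_\eps')\geq\frac1\eps\int_{E_\eps'\cap\Omega_\delta}K^\rho_\eps*\chi_{\Cc E_\eps'}
+\frac1\eps\int_{\{d<T\eps\}}q_\eps .$$
We apply Lemma \ref{lem:inf} to the first term, and Lemma \ref{lem:avg} with Fatou's lemma to the
second:
\begin{equation}\label{eq:split}
\liminf_{\eps\to0}\J(E_\eps')\geq\sigma^\rho P(E,\Omega_\delta)+\int_{\pa\Omega}\Lambda^T\,d\Hn,
\qquad\Lambda^T(x)=\liminf_{\eps\to0}\int q_\eps(x+\eps y)w_{\eps,x}(y)\,dy .
\end{equation}

Consider a point $x\in\Sigma$ at which Lemmas \ref{lem:avg} and \ref{lem:blow} apply and $\chi_E$
has trace $1$ in the sense of \eqref{eq:leb}. Take a subsequence which realizes $\Lambda^T(x)$ and
along which $\chi_{E_\eps'}(x+\eps\,\cdot)$ converges weakly-$*$ to some $f$. By Step 1, $f=1$ on
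$\{y_n>2L\}$. By Lemma \ref{lem:blow}, $q_\eps(x+\eps\,\cdot)$ converges weakly-$*$ to
$f(1-\GG_{a(x)}f)\chi_\Pi$. Since $w\geq1/\mathsf A_T$ on $W_T$,
$$\Lambda^T(x)\geq\frac1{\mathsf A_T}\int_{W_T}f(1-\GG_{a(x)}f).$$
Lemma \ref{lem:opt} is uniform in $f$, so $\liminf_{T\to\infty}\Lambda^T(x)\geq\gamma_s(a(x))$.

We let $T\to\infty$ in \eqref{eq:split}, using Fatou's lemma again, and then $\rho\to\infty$ and
$\delta\to0$. This gives $\liminf\J(E_\eps')\geq\F(E)$. Finally, $L\to\infty$ in \eqref{eq:fill}
gives $\lim\J(E_\eps)\geq\F(E)$.\qed

\subsection{The $\limsup$ condition}
Let $E=\Omega\cap A$ be regular, $M=\pa\Omega\cup\pa A$ and $\eta>0$. It suffices to find
$E_\eps\to E$ with $\limsup\J(E_\eps)\leq\F(E)+C\eta$, where $C$ does not depend on $\eta$.

\medskip
\noindent{\bf Step 1: construction.}
The sets $\{x\in\Sigma:I_{a(x)}(Y)\leq\gamma_s(a(x))+\eta\}$, $Y\in\mathcal Y$, are measurable and
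cover $\Sigma$. By inner regularity there are $Y_1,\dots,Y_N\in\mathcal Y$ and disjoint compact sets
$$S_0\subset(A\cap\pa\Omega)\setminus\Sigma,\qquad S_1,\dots,S_N\subset A\cap\Sigma,$$
which cover $A\cap\pa\Omega$ up to a set of measure at most $\eta$, and such that
$I_{a(x)}(Y_i)\leq\gamma_s(a(x))+\eta$ on $S_i$ for $i\geq1$. Choose $\ell$ with
$Y_i\subset(0,\ell)$ for all $i$. Then choose open sets $O_i\supset S_i$, $0\leq i\leq N$, with
disjoint closures contained in $A$, such that
$$\sum_{i=0}^N\Hn\big(\pa\Omega\cap\overline{O_i}\setminus S_i\big)\leq\frac\eta{1+\ell}.$$
We define
$$E_\eps=E\setminus\bigcup_{i=1}^N\{x\in O_i:d(x)/\eps\in Y_i\},\qquad
q_\eps=\chi_{E_\eps}(1-\phi^\eps_{E_\eps}).$$

Clearly $E_\eps\to E$, and $\dist(\cdot,\Cc E_\eps)\geq d_M-\ell\eps$ in $E_\eps$. For $T\geq2\ell$,
\eqref{eq:barrier}, \eqref{eq:tail} and Lemma \ref{lem:avg} give
\begin{equation}\label{eq:sup}
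\J(E_\eps)\leq\int_M\Lambda_\eps\,d\Hn+CT^{1-s},\qquad
\Lambda_\eps(x)=\int q_\eps(x+\eps y)w_{\eps,x}(y)\,dy\leq C_T .
\end{equation}
In particular $\J(E_\eps)$ is bounded.

\medskip
\noindent{\bf Step 2: the set $S_0$ carries no energy.}
This step is needed only for $s<2$. Let $v=\zeta v_0\in V$, where $\zeta\in C_c^\infty(O_0)$,
$0\leq\zeta\leq1$ and $\zeta=1$ on $S_0$. Since $E_\eps\supset\Omega\cap O_0$, \eqref{eq:weak} and
\eqref{eq:var} give
$$\int q_\eps v=\eps^s\E(\phi^\eps_{E_\eps},v)
\leq\eps^{s/2}\big(\eps\J(E_\eps)\big)^{1/2}\E(v)^{1/2}=O(\eps^{(1+s)/2})=o(\eps).$$
We apply Lemma \ref{lem:avg} to $q_\eps v$ and use \eqref{eq:leb} for $v$. This gives
$\int_{S_0}v_0\Lambda_\eps\,d\Hn\to0$. Since $v_0>0$ a.e.\ on $S_0$ and $\Lambda_\eps$ is bounded, it
follows that $\int_{S_0}\Lambda_\eps\,d\Hn\to0$.

\medskip
\noindent{\bf Step 3: the rest of $M$.}
If $x\notin\overline E$, then $\Lambda_\eps(x)=0$ for small $\eps$. At almost every other point of
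$M\setminus S_0$ one of the following applies.
\begin{itemize}
\item If $x\in\pa A\cap\Omega$, then \eqref{eq:up} and \eqref{eq:sigma} give
$\limsup\Lambda_\eps(x)\leq\int_0^\infty K*\chi_{\Cc\Pi}(te_n)\,dt=\sigma_s$.
\item If $x\in S_i$ with $i\geq1$, then
$\chi_{E_\eps}(x+\eps y)\to\chi_{(0,\infty)\setminus Y_i}(y_n)$ for a.e.\ $y$. Lemmas \ref{lem:blow}
and \ref{lem:half} give $\limsup\Lambda_\eps(x)\leq I_{a(x)}(Y_i)\leq\gamma_s(a(x))+\eta$.
\item If $x\in\pa\Omega\cap\overline{O_i}\setminus S_i$, then \eqref{eq:barrier} gives
$\limsup\Lambda_\eps(x)\leq\ell+C\int_0^\infty\min(1,t^{-s})\,dt\leq C(1+\ell)$. These points have
total measure at most $\eta/(1+\ell)$.
\item If $x\in A\cap\pa\Omega$ lies in no $\overline{O_i}$, then nothing has been removed near $x$,
and \eqref{eq:barrier} gives $\limsup\Lambda_\eps(x)\leq C$. These points have measure at most
$\eta$.
\end{itemize}
By \eqref{eq:sup} and Fatou's lemma, $\limsup\J(E_\eps)\leq\F(E)+C\eta+CT^{1-s}$. Letting
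$T\to\infty$ completes the proof of Theorems \ref{thm:main} and \ref{thm:two}.\qed

\section{The boundary energy -- Proof of Propositions \ref{prop:gamma} and \ref{prop:Z}}
\label{sec:prop}

\begin{proof}[Proof of Proposition \ref{prop:gamma}]
By \eqref{eq:gamma}, $\gamma_s$ is an infimum of nondecreasing affine functions. It is therefore
nondecreasing, concave and upper semicontinuous, hence continuous on $[0,1]$.

\smallskip
\noindent{\bf The value at $0$.} Let $u\in X$ with $\E_0(u)\leq1$. By \eqref{eq:equiv} and Morrey's
inequality, $|u(t)-u(\tau)|\leq C|t-\tau|^{(s-1)/2}$. Since $u$ takes the value $1/2$, it stays in
$[1/4,3/4]$ on an interval whose length depends only on $s$. This bounds the first term in
\eqref{eq:gamma} from below, and so $\gamma_s(0)>0$.

\smallskip
\noindent{\bf The lower bound at $1$.} Take $n=1$, $\Omega=(0,1)$ and $a\equiv1$, so that
$Z=\pa\Omega$. Enlarging the class of competitors in \eqref{eq:var} to $H^{s/2}(\R)$ gives
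$\eps\J(E)\geq\int_EK_\eps*\chi_{\Cc E}$. We apply Lemma \ref{lem:inf}, with the kernels
$K_\eps^\rho/\eps$, to a recovery sequence for $\Omega$ given by Theorem \ref{thm:main}. This yields
$2\gamma_s(1)\geq2\sigma^\rho$ for all $\rho$, and so $\gamma_s(1)\geq\sigma_s$.

\smallskip
\noindent{\bf The upper bound.} Let $n=1$, $\ell\geq1$ and $p=K*\chi_{(\ell,\infty)}$, and set
$$\Phi(u)=\int_\R(u-\chi_{(\ell,\infty)})^2+\frac{c_{1,s}}2[u]^2_{H^{s/2}(\R)}.$$
Since $p'=K(\cdot-\ell)$, Plancherel's formula gives
$$\Phi(p)=\frac1{2\pi}\int_\R\frac{|\xi|^{2s-2}+|\xi|^{s-2}}{(1+|\xi|^s)^2}\,d\xi=\sigma_s .$$
Let $\zeta=\min(2t_+/\ell,1)$, $u=\zeta p\in X$ and $v=p-u$. The function $v$ vanishes for
$t\geq\ell/2$, and $|v|+|v'|\leq C(\ell-t)^{-s}$ for $t<\ell/2$. Since $p$ solves the
Euler--Lagrange equation of $\Phi$,
$$\Phi(u)\leq\Phi(p)+C\|v\|_{H^1(\R)}^2\leq\sigma_s+C\ell^{1-2s}.$$
Moreover $u\geq\frac12\chi_{(\ell,\infty)}$, so
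$\mathcal R(u)\geq\frac14\mathcal R(\chi_{(\ell,\infty)})=c\,\ell^{1-s}$. Therefore
$$\gamma_s(\theta)\leq\sigma_s+C\ell^{1-2s}-c(1-\theta)\ell^{1-s}.$$
For $\theta=1$ we let $\ell\to\infty$ and obtain $\gamma_s(1)=\sigma_s$. For $\theta<1$ we take
$\ell^s=\max(1,2C/c)/(1-\theta)$ and obtain the stated bound. Finally, a concave nondecreasing
function on $[0,1]$ which attains its maximum only at $1$ is strictly increasing.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Z}]
(i) Since $\kappa v_0^2\in L^1(\Omega)$, Lemma \ref{lem:avg} with $T=1$ gives
$$\int_{\pa\Omega}\int r\,(\kappa v_0^2)(x+ry)\,w_{r,x}(y)\,dy\,d\Hn(x)
=\int_{\Omega\cap\{d<r\}}\kappa v_0^2\longrightarrow0 .$$
At a point $x$ as in the statement, we have $r\kappa\geq c(x)>0$ in $B_{2r}(x)\cap\Omega$ for small
$r$. By \eqref{eq:leb} and Fatou's lemma, $v_0(x)=0$ for almost every such $x$.

(ii) Let $\zeta\in C_c^\infty(O)$. For $z\notin\overline\Omega$, the integral
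$\int_\Omega j(z-y)\zeta(y)^2dy$ is at most $Cd(z)^{-s}$. If in addition $z\notin O$, it is at most
$C(1+|z|)^{-n-s}$. Hence $\int_\Omega\kappa\zeta^2<\infty$, and $\zeta\in V$ by \eqref{eq:cut}. So
every such $\zeta$ vanishes a.e.\ on $Z$.
\end{proof}

\appendix
\section{Compactness and the volume constraint}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
(i) There are radii $r=r_\eps\to0$ such that
$$\int_{\Omega_{5r}}\int_{\{r<|z|<2r\}}|\chi_{E_\eps}(x+z)-\chi_{E_\eps}(x)|\,dz\,dx\leq Cr^{n+1}.$$
For $s>1$ we take $r=\eps$ and use \eqref{eq:low} with $\rho=3$, since then $K^\rho\geq c>0$ on
$B_2$. For $s=1$, the support of the kernel in \eqref{eq:low1} contains at least $c|\ln\eps|$
disjoint dyadic annuli, and we take the one with the smallest contribution.

Let $v_\eps$ be the convolution of $\chi_{E_\eps}$ with a smooth probability density supported in
$\{1<|z|<2\}$ and rescaled by $r$. Then $\|v_\eps-\chi_{E_\eps}\|_{L^1(\Omega_{5r})}\leq Cr$ and
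$\|\na v_\eps\|_{L^1(\Omega_{5r})}\leq C$. By compactness in $BV$, a subsequence of $E_\eps$
converges in $L^1_{loc}(\Omega)$, hence in $L^1(\Omega)$, to a set $E$ with $P(E,\Omega)\leq C$.
Since $\Omega$ is Lipschitz, $P(E)<\infty$.

(ii) By (i) and the $\Gamma$-convergence, it suffices to correct the volume of a recovery sequence
$E_\eps\to E$, where $|E|=m$. Choose $x_1\in\Omega$ of density $1$ and $x_0\in\Omega$ of density $0$
for $E$. By removing a ball centered at $x_1$, or adding a ball centered at $x_0$, we obtain a set of
volume $m$. The radius $r$ of this ball $B$ tends to $0$ with $\eps$.

By \eqref{eq:sub}, $\J(E_\eps\cup B)\leq\J(E_\eps)+\J(B)$. The same bound holds for
$E_\eps\setminus B$, because
$$\lambda_\eps\J(E_\eps\setminus B)\leq\lambda_\eps\J(E_\eps)+\int_{\Omega\setminus B}G_\eps\chi_B,
\qquad\int_{\Omega\setminus B}G_\eps\chi_B=\int_BG_\eps\chi_{\Omega\setminus B}
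\leq\lambda_\eps\J(B).$$
Finally, \eqref{eq:up} and $\int K_\eps(z)\min(|z|,1)\,dz\leq C\lambda_\eps$ give
$\J(B)\leq Cr^{n-1}\to0$.
\end{proof}

\end{document}
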